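# A short proof of the FA₂ criterion for Coxeter groups, and the FAₙ Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barnhill proved that a Coxeter group has property $\mathrm{FA}_n$ if its special subgroups of rank at most $n+1$ are finite, and that the converse holds for $n\le 2$. The hard step is the computation of the Gersten–Stallings angle between two special subgroups. We obtain this angle in a few lines, by mapping the coset graph to a polygon so that one edge has a single preimage. A separate folding argument then gives the converse for every $n$, as Barnhill conjectured.

## 1 Introduction

Let $(W,S)$ be a Coxeter system with $S$ finite, and let $m_{st}$ be the order of $st$. Each $A\subset S$ generates a *special subgroup* $W_A$, of *rank* $|A|$. We call $W$ *$k$-spherical* if $W_A$ is finite whenever $|A|\le k$.

Serre's property FA asks for a fixed point in every action on a tree. Farb [7] extended it to higher dimensions. A *CAT(0) $n$-complex* is an $n$-dimensional CAT(0) polyhedral complex whose cells have constant curvature and fall into finitely many isometry types. A group has *property $\mathrm{FA}_n$* if it fixes a point whenever it acts on such a complex by cellular isometries. Local finiteness and properness are not required.

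Serre [12] showed that 2-spherical Coxeter groups have FA, and the converse is noted by Mihalik and Tschantz [11]. Farb [7] treated the reflection groups of Euclidean and hyperbolic simplices. Barnhill [2] generalized these results as follows.

**Theorem 1.1** (Barnhill). *If $W$ is $(n+1)$-spherical, then every isometric action of $W$ on a complete CAT(0) space of topological dimension at most $n$ fixes a point. In particular, $W$ has $\mathrm{FA}_n$.*

**Conjecture 1.2** (Barnhill). *For each $n\geq 1$, these conditions are equivalent:*

- (i) *$W$ has $\mathrm{FA}_n$.*
- (ii) *$W$ is $(n+1)$-spherical.*
- (iii) *$W$ has no nontrivial splitting as a nonpositively curved $m$-simplex of special subgroups with $0<m\le n$.*

**Theorem 1.3** (Barnhill). *Conjecture 1.2 is true when $n\le 2$.*

Our main purpose is a simpler proof of Theorem 1.3. Its difficulty lies in a lower bound for the girth of a coset graph. In [2, Section 6.3] this bound comes from normal forms in an amalgam, minimal double coset representatives, and the analysis of an extremal relator in an even and an odd case. We replace all of this by one map from $W$ to a dihedral group, read off from reduced words.

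That map is a variant of the parabolic map of Billey, Fan and Losonczy [4]. In algebraic terms it is a homomorphism of 0-Hecke monoids (see [3]), though we need none of that theory. We use it as Tits's retractions are used in buildings [1]. The splitting to which we apply the girth bound is Barnhill's. For Theorem 1.1 we claim no new idea: we give Farb's Helly argument, with essentially Ivanov's proof [10] of Helly's theorem.

The girth bound also controls the higher-dimensional cases.

**Theorem 1.4.** *Conjecture 1.2 is true for all $n$.*

Caprace had reduced the conjecture to $n\le 8$ (see [2]), and we know of no earlier proof of the remaining cases. Hoda and Huang [9] and Goldman and Huang [8] study closely related complexes, and obtain forms of nonpositive curvature from hypotheses on short cycles in links. We do not use their results.

Sections 2–4 collect definitions and textbook facts. Theorem 1.1 is proved in Section 5 and Theorem 1.3 in Section 6. Section 7 proves Theorem 1.4, and nothing before it depends on it.

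## 2 Coxeter groups

We write $\ell$ for word length, so that $\ell(ws)=\ell(w)\pm1$ for $s\in S$. A *braid move* replaces a subword $sts\cdots$ of length $m_{st}<\infty$ by the word $tst\cdots$ of the same length. The following facts can be found in [1, 6].

**Theorem 2.1.** *Any two reduced words for the same element are related by braid moves. For $A,B\subset S$, the pair $(W_A,A)$ is a Coxeter system and $W_A\cap W_B=W_{A\cap B}$.*

**Theorem 2.2.** *Suppose $|I|=v+1\ge3$ and $W_I$ is infinite, while its proper special subgroups are finite. Then there is a compact Euclidean or hyperbolic $v$-simplex with facets indexed by $I$ and dihedral angles $\pi/m_{st}$.*

Theorem 1.3 uses only the case $v=2$, which says that the three angles have sum at most $\pi$.

## 3 CAT(0) spaces

Geodesics in a CAT(0) space are unique and vary continuously with their endpoints. The fixed set of an isometry is closed and convex. We use two further results.

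**Theorem 3.1** (Bruhat–Tits [5, II.2.8]). *A finite group of isometries of a complete CAT(0) space fixes a point.*

**Theorem 3.2** ([5, II.5.4 and II.5.6]). *A simply connected piecewise Euclidean or piecewise hyperbolic complex with finitely many isometry types of cells is CAT(0) if its vertex links are CAT(1). A metric graph with finitely many edge lengths is CAT(1) if its embedded cycles have length at least $2\pi$.*

## 4 Group decompositions

### 4.1 Gersten–Stallings angles

For $A,B\subset S$, the *coset graph* $\Gamma(A,B)$ has vertex set $W/W_A\sqcup W/W_B$ and edge set $W/W_{A\cap B}$. The edge $wW_{A\cap B}$ joins $wW_A$ to $wW_B$. The *girth* of the graph is the least number of edges in an embedded cycle, or $\infty$ if there is no cycle. The *Gersten–Stallings angle* [13] between $W_A$ and $W_B$ is $2\pi$ divided by the girth.

### 4.2 Simplices of special subgroups

A *simplex of special subgroups* assigns a special subgroup to each face of a simplex, with smaller faces receiving larger groups. It is a *splitting* of $W$ if $W$ is the colimit of these groups. In that case $W$ acts on a simply connected complex, the *universal cover*, with the simplex as strict fundamental domain and the given groups as stabilizers [5, II.12.18–12.21].

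The splitting is *nontrivial* if this action has no fixed point. It is *nonpositively curved* if a Euclidean or hyperbolic metric on the simplex makes the universal cover CAT(0).

We need one family of examples. Let $I\subset S$ with $|I|=v+1\ge2$, and let $\Delta$ be a $v$-simplex with facets $\Delta_s$, $s\in I$. For $p\in\Delta$ put
$$S(p)=(S\setminus I)\cup\{s\in I: p\in\Delta_s\},$$
and assign $W_{S(p)}$ to the open face containing $p$. Define
$$X(S,I)=(W\times\Delta)/\sim,\qquad (w,p)\sim(w',p)\iff w^{-1}w'\in W_{S(p)}.$$
We write $wp$ for the class of $(w,p)$. This simplicial complex is connected, since each generator fixes a point of $\Delta$. The group $W$ fixes no point of it, since $S(p)\ne S$ for all $p$. If the simplex of groups is a splitting, then $X(S,I)$ is its universal cover.

Directly from the definition:

- if $I=\{a,b\}$, then $X(S,I)=\Gamma(S\setminus\{b\},S\setminus\{a\})$;
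- if $v\ge2$, the link of the vertex opposite $\Delta_s$ is the complex $X(S\setminus\{s\},I\setminus\{s\})$ of the group $W_{S\setminus\{s\}}$.

## 5 Property FAₙ

**Lemma 5.1** (Helly's theorem). *Let $F_0,\dots,F_k$ be closed convex subsets of a CAT(0) space $X$ of dimension at most $n$, where $n<k$. If any $k$ of them have a common point, then they all do.*

*Proof.* Choose $p_j\in\bigcap_{i\ne j}F_i$. Let $\sigma$ be the simplex with vertices $0,\dots,k$, and let $\sigma_i$ be the facet opposite $i$. Start at $p_0$ and cone along geodesics to $p_1,\dots,p_k$ in turn. This gives a continuous map $f\colon\sigma\to X$, and $f(\sigma_i)\subset F_i$ by convexity.

Suppose $\bigcap F_i=\emptyset$. Then the sets $K\setminus F_i$ form an open cover of $K=f(\sigma)$. Since $\dim K\le n$, there is an open cover by sets $V_i\subset K\setminus F_i$ in which each point lies in at most $n+1\le k$ members. Normalize the functions $d(\cdot,K\setminus V_i)$ to have sum 1. They become the barycentric coordinates of a map $g\colon K\to\partial\sigma$ with $g(K\cap F_i)\subset\sigma_i$.

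Now $gf\colon\sigma\to\partial\sigma$ sends each facet into itself, so its restriction to $\partial\sigma$ is homotopic to the identity. This is impossible, as $\partial\sigma$ is not contractible. ∎

*Proof of Theorem 1.1.* If there is no fixed point, take a minimal set $\{s_0,\dots,s_k\}\subset S$ without a common fixed point. By Theorem 3.1 it generates an infinite group, so $k>n$. The fixed sets of the $s_i$ then contradict Lemma 5.1. ∎

## 6 The FAₙ Conjecture for Coxeter groups

### 6.1 The CAT(0) Conjecture

In Conjecture 1.2, the implication (ii)⇒(i) is Theorem 1.1. For (i)⇒(iii), a splitting as in (iii) gives an action without fixed point on a CAT(0) $m$-complex. If $m<n$, we raise the dimension by wedging a copy of a fixed $n$-simplex onto each vertex.

It remains to prove (iii)⇒(ii). Suppose (ii) fails. Choose a minimal $I\subset S$ with $W_I$ infinite and $|I|=v+1\le n+1$. Let $\Delta$ be an interval if $v=1$, and the simplex of Theorem 2.2 otherwise.

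The colimit of the simplex of groups in Section 4.2 is generated by $S$, subject to the Coxeter relations of the vertex groups $W_{S\setminus\{s\}}$, $s\in I$. These are all the relations of $W$. Indeed, if $v\ge2$ then every pair of generators lies in a vertex group. If $v=1$, the only missing pair is $I=\{a,b\}$, and $m_{ab}=\infty$.

So we have a nontrivial splitting, with simply connected universal cover $X(S,I)$. Conjecture 1.2 therefore follows from the next statement of [2] in dimensions $v\le n$.

**CAT(0) Conjecture.** *For this choice of $I$ and $\Delta$, the complex $X(S,I)$ is CAT(0).*

### 6.2 Proof in dimensions 1 and 2

We will prove Barnhill's angle formula in its full generality.

**Proposition 6.1.** *Let $A,B\subset S$ and put*
$$m=\min\{m_{ab}: a\in A\setminus B,\ b\in B\setminus A\},$$
*where $\min\emptyset=\infty$. Then $\Gamma(A,B)$ has girth $2m$. Equivalently, the Gersten–Stallings angle between $W_A$ and $W_B$ is $\pi/m$.*

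*Proof of Theorem 1.3.* If $v=1$, then $X(S,I)$ is a tree. If $v=2$, write $I=\{a,b,c\}$. The link of the vertex opposite $\Delta_c$ is a coset graph with $A\setminus B=\{a\}$ and $B\setminus A=\{b\}$, and its edges have length $\pi/m_{ab}$. By Proposition 6.1 its cycles have length at least $2\pi$. The same holds at the other vertices, so $X(S,I)$ is CAT(0) by Theorem 3.2. ∎

*Proof of Proposition 6.1.* Each component of $\Gamma(A,B)$ is a copy of the coset graph for $W_{A\cup B}$, so we may assume $S=A\cup B$. Let
$$D=\langle x,y\mid x^2,\ y^2,\ (xy)^m\rangle,$$
and let $P$ be the coset graph of $\langle x\rangle$ and $\langle y\rangle$ in $D$. It is a $2m$-gon whose edges are the elements of $D$. If $m=\infty$, the last relation is omitted and $P$ is a line.

Given a word in $S$, erase the letters in $A\cap B$, write $x$ for each letter in $A\setminus B$ and $y$ for each letter in $B\setminus A$, and shrink each run of equal letters to one letter. Call the resulting alternating word the *pattern*. For $w\in W$, take the pattern of a reduced word for $w$ and discard any letters after the $m$th. Let $\rho(w)\in D$ be the element spelled by what remains.

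To see that $\rho$ is well defined, consider a braid move on $s,t$. If both letters lie in $A$, or both lie in $B$, the pattern does not change. Otherwise the patterns before and after the move have at least $m_{st}\ge m$ letters, and the two alternating words of length $m$ are equal in $D$.

Appending a letter $s\in A$ to a word either leaves its pattern unchanged or appends $x$ to it. Applying this to a reduced word for the shorter of $w$ and $ws$ gives $\rho(ws)\in\rho(w)\langle x\rangle$. Likewise $\rho(ws)\in\rho(w)\langle y\rangle$ for $s\in B$, and hence $\rho(ws)=\rho(w)$ for $s\in A\cap B$. So $\rho$ induces a map of graphs $\Gamma(A,B)\to P$:
$$wW_A\mapsto\rho(w)\langle x\rangle,\qquad wW_B\mapsto\rho(w)\langle y\rangle,\qquad wW_{A\cap B}\mapsto\rho(w).$$
If $\rho(w)=1$, the pattern is empty and $w\in W_{A\cap B}$. Thus *the base edge $W_{A\cap B}$ is the only edge sent to the edge $1$ of $P$.*

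Now take an embedded cycle in $\Gamma(A,B)$ and translate it to contain the base edge. Its other edges map to a path in $P$ that joins the two ends of the edge $1$ without using that edge. Such a path has at least $2m-1$ edges, and does not exist if $m=\infty$. So the girth is at least $2m$.

Finally, suppose $m=m_{ab}<\infty$ with $a\in A\setminus B$ and $b\in B\setminus A$. The group $\langle a,b\rangle$ meets $W_A$ in $\langle a\rangle$ and $W_B$ in $\langle b\rangle$. Its own $2m$-gon therefore embeds in $\Gamma(A,B)$. ∎

This completes the proof of Barnhill's theorems.

## 7 The CAT(0) Conjecture in all dimensions

In this section, until the proof of Theorem 1.4, $I\subset S$ is a subset with $|I|\ge2$ and $W_I$ *finite*. Euclidean space $\mathbb R^I$ then has a basis of unit vectors $e_s$ with $\langle e_s,e_t\rangle=-\cos(\pi/m_{st})$. The spherical simplex with dihedral angles $\pi/m_{st}$ is
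$$\Delta=\{p: |p|=1,\ \langle p,e_s\rangle\ge0\text{ for all }s\in I\}.$$
Let $L=X(S,I)$ with the resulting piecewise spherical metric $d$. Let $\mathrm{pr}\colon L\to\Delta$ be the projection $wp\mapsto p$.

**Theorem 7.1.** *The complex $L$ is CAT(1).*

We will show that a shortest geodesic circle in a counterexample would be a cycle in a coset graph, too short to satisfy Proposition 6.1.

### 7.1 Shortest bigons

Geodesics are length minimizing and have unit speed. A *bigon of length $\lambda$* is a pair of distinct geodesics, each of length $\lambda$, with the same endpoints. We use three facts from [5].

- (a) There is an $N$ such that each geodesic of length at most $\pi$ in $L$ is a concatenation of at most $N$ segments, each lying in a simplex [5, I.7.28].
- (b) If the vertex links of $L$ are CAT(1), then $L$ is locally CAT(1). If $L$ has no bigon of length less than $\pi$, then it is CAT(1) [5, II.5.2 and II.5.4].
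- (c) In a locally CAT(1) space, suppose a nondegenerate triangle of perimeter less than $2\pi$ is swept out by a continuous family of geodesics from one vertex to the opposite side. Then its angles are at most those of its spherical comparison triangle [5, II.4.9].

The next lemma is standard for proper cocompact spaces [5, II.4.16]. Since $L$ need not be locally finite, we adapt that proof.

**Lemma 7.2.** *Suppose $L$ is locally CAT(1) but not CAT(1), and let $r$ be the infimum of the lengths of its bigons. Then $0<r<\pi$, the infimum is attained, and every bigon of length $r$ forms an isometrically embedded circle.*

*Proof.* We have $r<\pi$ by (b). We have $r>0$ because $L$ is locally CAT(1) and $\Delta$ is compact.

We first find a substitute for properness. Put $d_\pi=\min(d,\pi)$. By (a), for $p,q\in\Delta$ the number $d_\pi(p,wq)$ is the infimum of $\pi$ and the lengths of the broken lines $p=p_0,\dots,p_N=q$ in $\Delta$ with
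$$w\in W_{S(p_0)}\cdots W_{S(p_N)}.$$
There are finitely many such products of subgroups. So only finitely many functions $(p,q)\mapsto d_\pi(p,wq)$ occur as $w$ varies, and unions of $2N$ translates of $\Delta$ have finitely many $d_\pi$-isometry types. Hence any sequence of pairs of geodesics of length less than $\pi$ has a subsequence with $d_\pi$-isometric copies in one compact subset of $L$. By Arzelà–Ascoli we may assume that these copies converge.

It follows that geodesics of length less than $r$ vary continuously with their endpoints, since a discontinuity would give a bigon shorter than $r$ in the limit. So (c) applies to all nondegenerate triangles of perimeter less than $2r$.

Let $c,c'$ be a bigon of length $\lambda<\pi$. For $0<t<\lambda$ put $t'=\lambda-t$ and $\delta=\delta(t)=d(c(t),c'(t'))$. We claim that
$$\delta=|t-t'|\quad\text{or}\quad\delta\ge2r-\lambda.\tag{1}$$
Otherwise $|t-t'|<\delta<2r-\lambda\le t+t'$. A geodesic from $c(t)$ to $c'(t')$ then cuts the bigon into two nondegenerate triangles with sides $t,t',\delta$ and perimeter less than $2r$. By (c), their comparison angles $\alpha,\beta$ at $c(t)$ satisfy $\alpha+\beta\ge\pi$, so $\cos\alpha+\cos\beta\le0$. But the spherical law of cosines gives
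$$\sin t\,\sin t'\,\sin\delta\,(\cos\alpha+\cos\beta)=\sin\lambda\,\bigl(\cos(t-t')-\cos\delta\bigr)>0.$$
This proves (1).

If also $\lambda<2r$, the midpoints of $c$ and $c'$ differ, since there is no bigon of length $\lambda/2$. By (1) they are at least $2r-\lambda$ apart. Letting $\lambda\to r$ and passing to a limit gives a bigon of length $r$.

For any bigon of length $r$, we have $\delta(r/2)=r$ and $\delta(t)\in\{|t-t'|,r\}$. By continuity $\delta\equiv r$. So opposite points of the loop are at distance $r$, and the loop is isometrically embedded. ∎

### 7.2 Foldings

For $s\in S$, let $\phi_s(w)$ be the shorter of $w$ and $sw$. This is Tits's folding along the wall of $s$ [1]. By the exchange condition, if $t\in S$ and left multiplication by $s$ shortens exactly one of $w$ and $wt$, then $sw=wt$. Hence in all cases
$$\phi_s(wt)\in\{\phi_s(w),\ \phi_s(w)t\}.$$
So $\phi_s(wp)=\phi_s(w)p$ defines a map $L\to L$. On each simplex it agrees with the identity or with $s$. It therefore preserves the lengths of broken lines, and $\mathrm{pr}\circ\phi_s=\mathrm{pr}$.

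*Proof of Theorem 7.1.* We induct on $|I|$, for all Coxeter systems at once. The case $|I|=2$ is Proposition 6.1. If $|I|>2$, the vertex links are CAT(1) by induction, so $L$ is locally CAT(1). Suppose it is not CAT(1). Lemma 7.2 gives an isometrically embedded circle $\gamma$ of length $2r<2\pi$.

Call $x\in\gamma$ a *corner* if no neighborhood of $x$ in $\gamma$ projects into a single open face of $\Delta$. By (a) there are finitely many corners. Each arc of $\gamma$ without corners lies in one open simplex and follows a great circle there. A simplex lies in an open hemisphere, so there are at least two corners, and they cut $\gamma$ into spherical segments of length less than $\pi$.

Fix a corner $x$. Let $x'$ be the opposite point of $\gamma$, and let $\gamma_1,\gamma_2$ be the halves of $\gamma$ from $x$ to $x'$.

**Step 1: $\mathrm{pr}\circ\gamma_1=\mathrm{pr}\circ\gamma_2$.** Translate so that $x=p\in\Delta$. After a further translation by $W_{S(p)}$, we have $x'\in w\Delta$ with $w$ shortest in $W_{S(p)}w$. For $s\in S(p)$, the folding $\phi_s$ then fixes $x$ and $x'$, so it takes geodesics from $x$ to $x'$ to geodesics from $x$ to $x'$.

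Any such geodesic starts in $u\Delta$ for some $u\in W_{S(p)}$. Folding successively along the letters of a reduced word for $u$ makes it start in $\Delta$. Let $c_1,c_2$ be obtained in this way from $\gamma_1,\gamma_2$.

If $c_1\ne c_2$, they form an isometrically embedded circle by Lemma 7.2. Their initial segments then make up a spherical segment in $\Delta$ with $p$ in its interior. Near $p$, this segment stays in the open face containing $p$. This is impossible, because $\mathrm{pr}\circ c_i=\mathrm{pr}\circ\gamma_i$ and $x$ is a corner. So $c_1=c_2$, which proves Step 1. Call this geodesic $c$.

**Step 2: the common projection leaves $p$ with velocity $e_s$, for some $s\in I$.** Since $\gamma_1\ne\gamma_2$, one of the foldings $\phi_s$ just used takes a geodesic $c'\ne c$ to $c$. By Lemma 7.2, $c$ and $c'$ form an isometrically embedded circle.

Put $y=c(\varepsilon)\in\Delta$ for small $\varepsilon>0$. The point $c'(\varepsilon)$ is $y$ or $sy$, and it is at distance $2\varepsilon$ from $y$. Thus $d(y,sy)=2\varepsilon$. Since $S\setminus I$ fixes $\Delta$, we have $s\in I$. Since $s\in S(p)$, we have $p\in\Delta_s$.

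The unique point $z$ of the great sphere $e_s^\perp$ nearest to $y$ is a positive multiple of $y-\langle y,e_s\rangle e_s$. It lies in $\Delta_s$, because $\langle e_s,e_t\rangle\le0$ for $t\ne s$. So $sz=z$. Writing $d_\Delta$ for spherical distance, we get
$$2\varepsilon=d(y,sy)\le2d_\Delta(y,z)\le2d_\Delta(y,p)=2\varepsilon.$$
Hence $z=p$, which proves Step 2.

**Step 3: $\gamma$ has length at least $2\pi$.** By Step 1, the projection of $\gamma$ is symmetric about each corner. So all the segments between consecutive corners project onto one segment $[p,q]\subset\Delta$, of some length $\theta\in(0,\pi)$.

Put $A=S(p)$ and $B=S(q)$. Interior points of $[p,q]$ have stabilizer $W_{A\cap B}$. So the translates of $[p,q]$ form a copy of $\Gamma(A,B)$, in which $\gamma$ is an embedded cycle.

By Step 2, the segment leaves $p$ with some velocity $e_a$ and leaves $q$ with some velocity $e_b$. Therefore
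$$q=(\cos\theta)\,p+(\sin\theta)\,e_a,\qquad e_b=(\sin\theta)\,p-(\cos\theta)\,e_a.$$
The second equation gives $\langle e_a,e_b\rangle=-\cos\theta$, so $a\neq b$ and $\theta=\pi/m_{ab}$. For $s\in A\cap I$, the first gives $\langle q,e_s\rangle=\sin\theta\,\langle e_a,e_s\rangle$, which is positive exactly when $s=a$. Thus $A\setminus B=\{a\}$, and likewise $B\setminus A=\{b\}$.

By Proposition 6.1, $\gamma$ consists of at least $2m_{ab}$ segments, each of length $\pi/m_{ab}$. This contradicts $2r<2\pi$. ∎

*Proof of Theorem 1.4.* Take $I$ and $\Delta$ as in Section 6.1, with $v\ge2$. Each $W_{I\setminus\{s\}}$, $s\in I$, is finite. So the vertex links of $X(S,I)$ are complexes of the kind in Theorem 7.1, and are CAT(1). Since $X(S,I)$ is simply connected, it is CAT(0) by Theorem 3.2. This proves the CAT(0) Conjecture, and hence Conjecture 1.2. ∎

**Remark 7.3.** By [2, Theorem 1.4], the CAT(0) Conjecture implies Barnhill's Maximal $\mathrm{FA}_n$ Conjecture. Thus the maximal $\mathrm{FA}_n$ subgroups of $W$ are exactly the conjugates of its maximal $(n+1)$-spherical special subgroups.

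## References

[1] P. Abramenko, K. S. Brown, *Buildings: Theory and Applications*, Graduate Texts in Mathematics 248, Springer (2008).

[2] A. K. Barnhill, *The FAₙ Conjecture for Coxeter groups*, Algebr. Geom. Topol. 6 (2006) 2117–2150.

[3] A. Berenstein, J. Greenstein, J.-R. Li, *Hecke and Artin monoids and their homomorphisms*, arXiv:2405.18821.

[4] S. C. Billey, C. K. Fan, J. Losonczy, *The parabolic map*, J. Algebra 214 (1999) 1–7.

[5] M. R. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Grundlehren 319, Springer (1999).

[6] M. W. Davis, *The Geometry and Topology of Coxeter Groups*, Princeton University Press (2008).

[7] B. Farb, *Group actions and Helly's theorem*, Adv. Math. 222 (2009) 1574–1588.

[8] K. Goldman, J. Huang, *Shape reduction, contractibility, and non-positive curvature for typed simplicial complexes*, arXiv:2612.30155.

[9] N. Hoda, J. Huang, *From trees to tripods: proof of K(π,1) for Artin groups with ABI-type spherical parabolics*, arXiv:2602.17983.

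[10] S. Ivanov, *On Helly's theorem in geodesic spaces*, arXiv:1401.6654.

[11] M. Mihalik, S. Tschantz, *Visual decompositions of Coxeter groups*, arXiv:math/0703439.

[12] J.-P. Serre, *Trees*, Springer (1980).

[13] J. R. Stallings, *Non-positively curved triangles of groups*, in: Group Theory from a Geometrical Viewpoint, World Scientific (1991) 491–503.
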